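\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm,algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{An Approximation Scheme for Minimum-Weight Connected Sensor Cover with Arbitrary Sensing Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Weighted sensors and a set of targets are given in the plane. Two sensors communicate if they are within distance $R_c$, and a sensor covers the targets within distance $R_s$. A connected sensor cover is a set of sensors that covers every target and induces a connected communication graph. For $R_s=R_c$ this includes connected domination in unit disk graphs. For unbounded $R_s/R_c$, the known ratios depend on the radii or come from the general group Steiner tree problem, even with unit weights. We give a deterministic $(1+\varepsilon)$-approximation in time $n^{O(\varepsilon^{-2}\log^5 n)}$, for arbitrary weights and radii. We also give an $O(\log n)$-approximation in polynomial time. Both results allow the sensing range to depend on the target. If it depends on the sensor instead, then two different ranges already make the problem as hard as group Steiner tree on trees.
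\end{abstract}

\section{Introduction}

Let $S$ be a set of sensors and $P$ a set of targets in the plane, and let $n=|S|+|P|$. The \emph{communication graph} $G$ joins two sensors at distance at most $R_c$. A set $D\subseteq S$ is a \emph{connected sensor cover} if $G[D]$ is connected and every target is within distance $R_s$ of $D$. The \emph{minimum-weight connected sensor cover} (MinWCSC) problem asks for such a set of least weight. With $P=S$ and $R_s=R_c$ it is the minimum-weight connected dominating set (MinWCDS) problem in unit disk graphs.

A connected dominating set models the virtual backbone of a wireless sensor network. A connected sensor cover models a backbone that must also monitor a field \cite{Gupta,Book}, and there is then no reason for the two radii to agree.

Zhou et al.\ \cite{Zhou} gave a greedy algorithm for weighted backbones in general graphs and recalled the question whether MinWCDS has a polynomial-time approximation scheme (PTAS) in unit disk graphs. Such a scheme was recently announced \cite{UDG}. Much less is known when $R_s/R_c$ is large. Two sensors that cover the same target may then be far apart in $G$, so one cannot first cover and then connect. The algorithms for the unweighted problem have ratios that depend on the radii \cite{Gupta,Wu,HLS}, or they use a reduction to group Steiner tree \cite{Wu}. The latter problem has no $\log^{2-\varepsilon}n$-approximation under a standard assumption \cite{HK}. To our knowledge, it was not known whether connected sensor cover is any easier.

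We show that it is. MinWCSC has a quasi-polynomial-time $(1+\varepsilon)$-approximation (Theorem~\ref{thm:main}). In particular it is not APX-hard unless NP has quasi-polynomial-time algorithms. It also has a polynomial-time $O(\log n)$-approximation (Theorem~\ref{thm:poly}). The assumption that all sensors have the same sensing ability cannot be dropped (Theorem~\ref{thm:hard}). We do not obtain a constant ratio in polynomial time.

\section{Preliminaries}

We scale so that $R_c=1$ and let each target have its own range.

\begin{definition}[MinWCSC]
{\rm The input consists of sensors $S$ with weights $c\ge 0$ and targets $P$ with ranges $r_p\ge0$, all rational. Sensors $u,v$ are adjacent in $G$ if $|uv|\le1$. Sensor $s$ covers $p$ if $|sp|\le r_p$. The goal is a set $D\subseteq S$ of minimum weight $c(D)$ that covers $P$ and has $G[D]$ connected. The minimum is denoted by $opt$.}
\end{definition}

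Add a set $\Delta$ of three \emph{frame points}. Their triangle contains the input, and their distance from every input point exceeds twice its diameter. Sensors and frame points are called \emph{sites}. Frame points are not vertices of $G$.

For two sites $u,v$ and a target $p$, the lines $up$ and $vp$ meet the bisector of $uv$ in two \emph{marks}. We assume general position. No three of the points are collinear, no four sites are cocircular, and all distances are distinct. On each bisector the marks exist and differ from each other and from the circumcenters of triples of sites. To arrange this, enlarge the radii slightly so that no distance equals a threshold, and then perturb the points. Adjacency and coverage are unchanged. Only polynomially many equations of bounded degree must be avoided, so this takes polynomial time.

For an edge $e=uv$ of $G$, let $X(e)$ be the set of sensors in the closed disk with diameter $uv$. They are all within distance $1$ of both $u$ and $v$. We shall use the following fact often.
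\begin{equation}\label{eq:disk}
\parbox{0.85\textwidth}{If $w$ lies on the segment $uv$ and $|wa|\le\min\{|wu|,|wv|\}$, then $a$ lies in the closed disk with diameter $uv$.}
\end{equation}

\begin{lemma}\label{lem:mst}
Let $F\subseteq S$, and let $M$ be the minimum spanning forest of $G[F]$ under Euclidean lengths. Then $M$ has maximum degree at most $6$ and is a subgraph of the Delaunay graph of $F\cup\Delta$. Moreover, every sensor of $S$ belongs to $X(e)$ for at most $480$ edges $e\in M$.
\end{lemma}
\begin{proof}
If $uv\in M$, then no $w\in F$ has $\max\{|wu|,|wv|\}<|uv|$, since $uv$ would be the longest edge of a triangle in $G[F]$. This gives the first two statements.

Fix a point $z$ and consider the edges $e=uv\in M$ whose disk contains $z$, named so that $|zv|\ge|zu|$. Then $|e|/2\le|zv|\le|e|$ and $|zu|\le|e|/\sqrt2$. Divide these edges into six classes, according to the half-open $60^\circ$ cone at $z$ that contains $v$. Suppose $e=uv$ and $e'=u'v'$ are in one class and $|e'|\le|e|/4$. Then $0<|zv'|\le|zv|/2$, so $|v'v|<|zv|\le|e|$. Also $|v'u|\le|e|/4+|e|/\sqrt2<|e|$. This contradicts the first sentence of the proof.

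Hence the lengths in one class lie in $[a,4a]$, where $a\le1$ is the shortest of them. Deleting from $M$ all edges of length at least $a$ leaves components at mutual distance at least $a$. A class with $j$ edges has endpoints in at least $j+1$ of these components, and all its endpoints are within $4a$ of $z$. An area comparison gives $j+1\le81$.
\end{proof}

\begin{lemma}\label{lem:pieces}
Let a forest have $b$ components and nonnegative edge lengths of total $\Lambda$. For every $q>0$, its vertices can be partitioned into at most $\Lambda q+b$ subtrees, each having a center within distance $1/q$ of all its vertices.
\end{lemma}
\begin{proof}
Root every tree. Take a vertex $v$ farthest from its root, and its highest ancestor $a$ within distance $1/q$. Cut off the subtree of $a$, with center $a$, and repeat. Unless $a$ is a root, this removes edges of total length more than $1/q$.
\end{proof}

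We also use three known results.
\begin{itemize}
\item[(K1)] A planar graph on $N$ vertices has a path decomposition with bags of size $O(\sqrt N)$ \cite{Bod}.
\item[(K2)] A minimum node-weighted Steiner tree with $b$ terminals can be found in time $3^b n^{O(1)}$ by the Dreyfus--Wagner recursion \cite{DW}.
\item[(K3)] Weighted set cover \cite{Chv} and node-weighted Steiner tree \cite{KR,GMNS} have polynomial-time algorithms whose cost is $O(\log n)$ times the optimum of the standard linear relaxation.
\end{itemize}

\section{Main Results}

We describe the scheme first and analyze it in the next two subsections. The last two subsections give the polynomial-time algorithm and the hardness result.

\subsection{Algorithm}

The algorithm splits the targets by a closed curve, buys the sensors on the curve, and treats the two sides recursively. The curve alternates between paths of $G$ and jumps across empty parts of the plane.

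For sites $u,v$, let $\mathcal Z(u,v)$ consist of the circumcenters of $u,v$ with a third site, together with the midpoints of consecutive marks on the bisector of $uv$. In choosing the midpoints we may avoid all marks, since consecutive marks are distinct. A \emph{jump} is a polygonal line $uzv$ with $z\in\mathcal Z(u,v)$. There are $n^{O(1)}$ jumps, and none contains a target. For $F\subseteq S$, it is a \emph{jump of $F$} if $z$ lies on the edge between $u$ and $v$ in the Voronoi diagram of $F\cup\Delta$. Its two segments then lie in the Voronoi cells of $u$ and of $v$.

Polygonal lines are added modulo $2$. A sum is \emph{closed} if every point is an endpoint of an even number of its segments. A closed sum divides the points not on it into two \emph{sides}, according to their winding number modulo $2$. This number is additive in the curve. A segment that joins the two sides must meet the curve. The curve is \emph{balanced} for $Q\subseteq P$ if each side contains at least $|Q|/10$ targets of $Q$.

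An \emph{extended jump} is a jump $uzv$ together with a path of $G$ starting at $u$ and a path of $G$ starting at $v$. A path may be a single vertex, and a frame point gets no path. A \emph{fence} $Z$ is a list of extended jumps whose sum is closed. It is a \emph{fence for $F$} if all its jumps are jumps of $F$. Let $V(Z)$ be the set of sensors on its paths, and let $X(Z)$ be the union of $X(e)$ over the edges $e$ of its paths.

A \emph{subproblem} is a triple $(Q,W,\pi)$. Here $Q\subseteq P$, the nonempty set $W\subseteq S$ has already been bought, and $\pi$ is a partition of the components of $G[W]$. A set $D\subseteq S\setminus W$ is \emph{feasible} for it if
\begin{itemize}
\item[(F1)] $D\cup W$ covers $Q$;
\item[(F2)] every component of $G[D\cup W]$ meets $W$;
\item[(F3)] each block of $\pi$ lies in one component of $G[D\cup W]$.
\end{itemize}
The original problem is solved by trying $Q=P$ and $W=\{s_0\}$ for every sensor $s_0$.

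Let $0<\varepsilon\le1$ and put
\[
h=\lceil\log_{10/9}n\rceil,\qquad \eta=\frac{\varepsilon}{8h},\qquad q=\Big\lceil \frac{C h}{\eta^2}\Big\rceil,\qquad k=\Big\lfloor\frac{\eta q}{4}\Big\rfloor,\qquad T=\Big\lceil\frac{6\ln n}{\eta}\Big\rceil,
\]
where $C$ is a sufficiently large absolute constant.

Some sensors of a solution lie so close to a fence that both sides need them. They are paid for twice, so the paths of the fence should avoid them, although the algorithm does not know them. It therefore keeps a penalty $y(s)>0$ for every sensor. Given $\gamma>0$ and a set $H$ of guessed heavy sensors, let $c'$ be $0$ on $W\cup H$ and equal to $c$ elsewhere. Give each edge of $G$ the length
\begin{equation}\label{eq:length}
\ell(uv)=\frac{c'(u)+c'(v)}{\gamma}+\frac{y(X(uv))}{y(S)} .
\end{equation}
Fix one $\ell$-shortest path for each pair of sensors in the same component of $G$. A \emph{plan} is a list of at most $k$ jumps, in which every sensor end of a jump is given a destination. Attaching the shortest paths to these destinations turns a plan into a list of extended jumps.

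\begin{algorithm}[h]
\caption{$\textsc{Solve}(Q,W,\pi)$}\label{alg}
\begin{algorithmic}[1]
\State If $|Q|\le1$, return an optimal solution.
\State Record the set of zero-weight sensors outside $W$ that can be reached from $W$ through zero-weight sensors.
\For{every $\gamma=2^ic(s)>0$ with $s\in S$ and $0\le i\le\lceil\log_2n\rceil$, every $H\subseteq S\setminus W$ with $|H|\le q$, and every sequence of $t$ plans with $1\le t\le T$}
 \State Set $y(s)\leftarrow1$ for all $s\in S$.
 \For{$j=1,\dots,t$}
  \State Build $Z_j$ from the $j$th plan, using the lengths \eqref{eq:length}.
  \State Double $y(s)$ for all $s\in X(Z_j)$.
 \EndFor
 \If{$Z_t$ is closed and balanced for $Q$, with sides $Q_1,Q_2$}
  \State $W'\leftarrow W\cup H\cup V(Z_t)$.
  \State For all partitions $\pi_1,\pi_2$ of the components of $G[W']$, record
  \Statex \hspace{4em}$(W'\setminus W)\cup\textsc{Solve}(Q_1,W',\pi_1)\cup\textsc{Solve}(Q_2,W',\pi_2)$.
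 \EndIf
\EndFor
\State Return the lightest recorded set that is feasible, or report failure.
\end{algorithmic}
\end{algorithm}

Guesses that use a nonexistent path or a failed call are skipped. Note that only the last fence of a sequence is bought. The earlier ones serve to describe the penalties.

The recursion has depth at most $h$. Each level adds at most $q+2k\le2q$ components to $G[W]$. So $G[W]$ always has at most $b=1+2qh$ components.

For line~1, guess a sensor covering the target, if there is a target. Then guess which components of $G[W]$ are connected to each other and to this sensor, and apply (K2) to each group. The components of an optimal solution are disjoint, so the best guess is optimal.

\subsection{Finding a Good Fence}

The first lemma says what can cross a fence.

\begin{lemma}\label{lem:cross}
Let $Z$ be a fence for $F$, and let $s,t\in F\setminus(V(Z)\cup X(Z))$.

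$(a)$ The sensor $s$ does not lie on $Z$.

$(b)$ If $s,t$ are adjacent and on different sides, then they have a common neighbor in $V(Z)$.

$(c)$ If $s$ covers a target $p$ on the other side, then $V(Z)$ covers $p$.
\end{lemma}
\begin{proof}
For every point $w$ of $Z$ there is $a\in V(Z)\cup\Delta$ with $|wa|\le|ws|$. If $w$ is on a jump, take the end of the jump whose Voronoi cell contains $w$. If $w$ is on a path edge $e$, take the end of $e$ nearer to $w$, and use \eqref{eq:disk} and $s\notin X(e)$.

Taking $w=s$ proves $(a)$. For $(b)$, let $w$ be a point of $Z$ on the segment $st$, and apply the observation to whichever of $s,t$ is nearer to $w$. By \eqref{eq:disk}, the point $a$ is in the disk with diameter $st$. So it is a sensor adjacent to both. For $(c)$, take $w$ on the segment $sp$. Then $|pa|\le|pw|+|ws|=|ps|$, so $a$ is a sensor and covers $p$.
\end{proof}

Our shortest paths may cross each other and wind around the targets in any way. The next lemma shows that this does no harm: a balanced fence exists for \emph{every} choice of paths.

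\begin{lemma}\label{lem:sweep}
Let $\emptyset\ne F\subseteq S$ and $|Q|\ge2$. Partition $F\cup\Delta$ into $N$ pieces, each connected in the Delaunay graph, with every frame point forming its own piece. Choose a center in each piece, and for each $v\in F$ any path $P_v$ of $G$ from $v$ to the center of its piece. Then some fence for $F$ is balanced for $Q$ and consists of $O(\sqrt N)$ extended jumps $P_u+uzv+P_v$.
\end{lemma}
\begin{proof}
We first group the jumps of $F$ into \emph{faces} of three kinds.
\begin{itemize}
\item Two jumps $uzv$ and $uz'v$ whose points $z,z'$ are consecutive on a bounded Voronoi edge form a face. Its quadrilateral contains at most one target, because at most one mark lies between $z$ and $z'$.
\item The three jumps through a Voronoi vertex form a face. Their sum is zero.
\item The three unbounded Voronoi edges separate the cells of the frame points. On each we keep only the jump through its finite end. These three jumps form the outer face.
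\end{itemize}
Each jump that we kept is in exactly two faces. The cells of the sensors in $F$ are bounded and contain all targets, so each target is in exactly one quadrilateral.

Let $\tau(f)$ be the set of targets of $Q$ in the quadrilateral of $f$, and let $\tau(f)=\emptyset$ for the other two kinds. Then $|\tau(f)|\le1$, and the sets $\tau(f)$ partition $Q$. Moreover, the sum of the jumps of $f$ divides $Q$ into $\tau(f)$ and $Q\setminus\tau(f)$. For the outer face this holds because its sum equals the sum of all the quadrilaterals, which has every target on the odd side.

Write $\hat J=P_u+J+P_v$ for a jump $J=uzv$. Let $K$ be the simple graph on the pieces in which two pieces are adjacent if a jump joins them. It is a minor of the Delaunay graph and hence planar. For every edge of $K$ select one jump joining its two pieces. For any jump $J$, let $\kappa(J)$ be the extension of the selected jump with the same two pieces. Let $\kappa(J)=0$ if both ends of $J$ lie in one piece. Put $\kappa(f)=\sum_{J\in f}\kappa(J)$. The curves $\hat J+\kappa(J)$ and $\kappa(f)$ are closed, and each has at most three extended jumps. The paths $P_v$ cancel around a face, so
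\begin{equation}\label{eq:face}
\sum_{J\in f}J=\kappa(f)+\sum_{J\in f}\big(\hat J+\kappa(J)\big).
\end{equation}

Take a path decomposition of $K$ as in (K1). The pieces of a face form a clique of $K$, so they lie in a common bag. Order the faces $f_1,\dots,f_m$ by the first such bag, and put $Z^i=\kappa(f_1)+\dots+\kappa(f_i)$. A jump contributes to $Z^i$ only if exactly one of its two faces is among $f_1,\dots,f_i$. Its pieces then lie in the bag of $f_i$. That bag spans $O(\sqrt N)$ edges of $K$, so $Z^i$ is a sum of $O(\sqrt N)$ selected extended jumps. Also $Z^0=Z^m=0$.

Suppose that none of the curves $\hat J+\kappa(J)$, $\kappa(f)$, $Z^i$ is balanced. For each such curve $Z$, let $\sigma(Z)$ be the smaller of the two parts into which it divides $Q$, so $|\sigma(Z)|<|Q|/10$. Write $\oplus$ for symmetric difference. By \eqref{eq:face}, the set
\[
\tau(f)\oplus\sigma(\kappa(f))\oplus\bigoplus_{J\in f}\sigma\big(\hat J+\kappa(J)\big)
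\]
is either $\emptyset$ or $Q$. Its size is less than $1+4|Q|/10\le|Q|$, so it is empty. Summing over all faces, in which each jump occurs twice, gives
\[
\bigoplus_{f}\sigma(\kappa(f))=\bigoplus_f\tau(f)=Q .
\]
By the same size argument, $\sigma(Z^i)=\sigma(Z^{i-1})\oplus\sigma(\kappa(f_i))$ for every $i$. Hence $\sigma(Z^m)=Q$, which contradicts $Z^m=0$.
\end{proof}

We can now show that one of the fences tried by the algorithm is cheap and passes close to only a small part of a given solution.

\begin{lemma}\label{lem:good}
Let $D$ be feasible for a subproblem $(Q,W,\pi)$ of the recursion, with $|Q|\ge2$ and $c(D)>0$. Then some guess in Algorithm~\ref{alg} has $H\subseteq D$ and produces a fence $Z=Z_t$ for $D\cup W$ that is balanced for $Q$ and satisfies
\[
c\big(V(Z)\setminus(W\cup H)\big)\le\eta\,c(D),\qquad c\big(X(Z)\cap D\big)\le\eta\,c(D).
\]
\end{lemma}
\begin{proof}
Guess $\gamma$ with $c(D)\le\gamma<2c(D)$, and let $H=\{s\in D:c(s)>\gamma/q\}$. Then $|H|\le q$. Let $F=D\cup W$ and let $M$ be its forest from Lemma~\ref{lem:mst}. By (F2), $M$ has at most $b$ components.

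Consider arbitrary penalties $y$. By Lemma~\ref{lem:mst}, the total $\ell$-length of $M$ is at most $6+480$. Lemma~\ref{lem:pieces} divides $F$ into at most $486q+b$ pieces, all connected in the Delaunay graph. Let $P_v$ be the fixed $\ell$-shortest path from $v$ to the center of its piece. Its length is at most $1/q$. So its sensors have $c'$-weight at most $\gamma/q$; for a path with no edge this follows from the choice of $H$. Also, the sets $X(e)$ of its edges have total penalty at most $y(S)/q$.

Lemma~\ref{lem:sweep} gives a balanced fence $Z$ for $F$ with $O(\sqrt{qh})$ extended jumps. For large $C$ this number is at most $k$, so $Z$ comes from a plan. It has at most $2k\le\eta q/2$ paths. Therefore
\begin{equation}\label{eq:round}
c'(V(Z))\le\eta\gamma/2\le\eta\,c(D),\qquad y(X(Z))\le\eta\,y(S)/2 .
\end{equation}

In each round, choose the plan in this way for the current penalties. Stop as soon as $c(X(Z_j)\cap D)\le\eta\,c(D)$. Suppose that this does not happen in $T$ rounds. By \eqref{eq:round}, the final penalties satisfy $y(S)\le n(1+\eta/2)^T\le ne^{\eta T/2}$. On the other hand, every round doubles the penalty on more than an $\eta$ fraction of the weight of $D$. So some sensor of $D$ has been doubled more than $\eta T$ times. Thus $\eta T(\ln2-1/2)<\ln n$, contrary to the choice of $T$.
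\end{proof}

\subsection{Feasibility and Approximation Ratio}

\begin{lemma}\label{lem:split}
Let $D$, $H$ and $Z$ be as in Lemma~\ref{lem:good}. Let $W'=W\cup H\cup V(Z)$, and let $Q_1,Q_2$ be the parts of $Q$ on the two sides of $Z$. There are partitions $\pi_i$ and feasible sets $D_i$ for $(Q_i,W',\pi_i)$, $i=1,2$, with the following properties.

$(a)$ $c(D_1)+c(D_2)\le(1+\eta)c(D)-c(H)$.

$(b)$ If $D_i'$ is any feasible set for $(Q_i,W',\pi_i)$, $i=1,2$, then $(W'\setminus W)\cup D_1'\cup D_2'$ is feasible for $(Q,W,\pi)$.
\end{lemma}
\begin{proof}
Let $B=(D\setminus W')\cap X(Z)$. Every sensor of $B$ has a neighbor in $W'$. By Lemma~\ref{lem:cross}$(a)$, each sensor of $D\setminus(W'\cup B)$ lies on one side of $Z$. Let $D_i$ consist of $B$ and those sensors on side $i$. Let $\pi_i$ record which components of $G[W']$ are connected in $G[D_i\cup W']$. Then $(a)$ holds, and so does (F3) for $D_i$. Lemma~\ref{lem:cross}$(c)$ gives (F1) for $D_i$.

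Take a path in $G[D\cup W']$ and modify it in two ways. At each sensor of $B$, step to a neighbor in $W'$ and back. If an edge joins two sensors of $D\setminus(W'\cup B)$ on different sides, replace it by two edges through a common neighbor in $W'$, using Lemma~\ref{lem:cross}$(b)$. Now cut the resulting walk at its visits to $W'$. Every part lies in $D_1\cup W'$ or in $D_2\cup W'$.

Applied to a path from a sensor of $D_i\setminus B$ to $W$, this proves (F2) for $D_i$. It also shows that two sensors of $W'$ that are connected in $G[D\cup W']$ are linked by a chain of blocks of $\pi_1$ and $\pi_2$. They are therefore connected in $G[D_1'\cup D_2'\cup W']$.

This gives (F3) in $(b)$. Every path of $Z$ starts in $D\cup W$, so every sensor of $W'$ is connected to $W$ in $G[D\cup W']$. This gives (F2) in $(b)$, and (F1) is immediate.
\end{proof}

\begin{theorem}\label{thm:main}
For every $0<\varepsilon\le1$, MinWCSC has a deterministic $(1+\varepsilon)$-approximation algorithm with running time $n^{O(\varepsilon^{-2}\log^5n)}$, up to a factor polynomial in the input length.
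\end{theorem}
\begin{proof}
We prove the following by induction on $j$. If $|Q|\le(10/9)^j$ and $D$ is feasible for a subproblem of the recursion, then Algorithm~\ref{alg} returns a feasible set of weight at most $(1+2\eta)^jc(D)$.

Lines 1 and 2 handle the cases $|Q|\le1$ and $c(D)=0$. Otherwise, follow the guesses of Lemmas~\ref{lem:good} and \ref{lem:split}. Since $|Q_i|\le 9|Q|/10$, the induction hypothesis applies to both calls. With $\rho=(1+2\eta)^{j-1}$, the recorded set is feasible and has weight at most
\[
c(H)+\eta\,c(D)+\rho\big((1+\eta)c(D)-c(H)\big)\le\rho(1+2\eta)\,c(D).
\]
Now take $s_0$ in an optimal solution and $j=h$. The ratio is at most $e^{2\eta h}\le1+\varepsilon$.

For the running time, note that $q=O(h^3/\varepsilon^2)$, that $k$ and $T$ are $O(h^2/\varepsilon)$, and that $b=O(h^4/\varepsilon^2)$. One call makes $n^{O(q+kT+b)}=n^{O(h^4/\varepsilon^2)}$ guesses, and line~1 takes time $n^{O(b)}$. The depth is at most $h=O(\log n)$.
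\end{proof}

The theorem also holds when only a given number of targets must be covered. Add this number to the subproblem, and guess how it is divided between $Q_1$ and $Q_2$. The proof of Lemma~\ref{lem:split} shows that every target of $Q_i$ covered by $D\cup W$ is covered by $D_i\cup W'$, so nothing else changes.

\subsection{A Polynomial-Time Algorithm}

To run in polynomial time, we choose a fence without guessing any part of the solution. A sensor may then lie close to many fences. We show that it is still needed in only a bounded number of subproblems on each level.

\begin{theorem}\label{thm:poly}
MinWCSC has a deterministic polynomial-time $O(\log n)$-approximation algorithm.
\end{theorem}
\begin{proof}
Let $D^*$ be optimal. Guess a heaviest sensor $s_0\in D^*$ and put $\mu=c(s_0)$. If $\mu=0$, the component of $s_0$ among the zero-weight sensors is optimal, so assume $\mu>0$. Call a target \emph{short} if $r_p<3$, and \emph{long} otherwise. We cover each kind by a connected set containing $s_0$ and output the union.

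\medskip\noindent{\bf Short targets.}
Minimize $\sum_sc(s)x_s$ subject to the following condition: for each short target $p$, the node capacities $x$ allow a unit flow from $s_0$ to the sensors covering $p$. The optimum of this linear program is at most $opt$.

Divide the plane into squares of side $1/2$. The sensors in a square form a clique. The sensors covering $p$ lie in at most $196$ squares. Assign to $p$ a square in which at least $1/196$ of its flow ends.

Then $196x$ is a fractional solution of two problems. The first is to cover each short target by a sensor in its assigned square. The second is the node-weighted Steiner tree problem whose terminals are $s_0$ and one new zero-weight node for each assigned square, adjacent to all sensors in that square. Round both by (K3). Since squares are cliques, the sensors in the two solutions together induce a connected graph. Their weight is $O(\log n)\,opt$.

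\medskip\noindent{\bf Long targets.}
The procedure $A(Q,W,\gamma)$ receives a connected set $W\ni s_0$, whose sensors count as having weight zero. It first deletes from $Q$ the targets covered by $W$. If at most one target remains, it returns a cheapest path from $W$ that covers it, or the empty set. Otherwise it returns the cheaper of two options.
\begin{itemize}
\item \emph{Halve.} If $\gamma/2\ge\mu/n$, call $A(Q,W,\gamma/2)$.
\item \emph{Split.} Let $F$ be the set of sensors joined to $s_0$ by a path of weight at most $\gamma$. For $v\in F$ let $P_v$ be a cheapest such path. Since $G[F]$ is connected, Lemmas~\ref{lem:mst} and \ref{lem:sweep} apply with the single piece $F$, its center $s_0$, and $N=4$. Find by enumeration a balanced fence $Z$ for $F$ with $O(1)$ extended jumps. Buy $V(Z)$ at cost $O(\gamma)$, put $W'=W\cup V(Z)$, and call $A(Q_i,W',\gamma)$ for both sides $Q_i$.
\end{itemize}
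We start with all long targets, $W=\{s_0\}$ and $\gamma=10n\mu$. The output is connected and covers these targets. The call tree has depth $O(\log n)$ and each call has at most three children, so the time is polynomial.

For the analysis, root the tree of Lemma~\ref{lem:mst} for $D^*$ at $s_0$. Assign each long target to a sensor of $D^*$ that covers it. The targets assigned to $s$ that lie in one quadrant around $s$ form a \emph{bundle}. The \emph{items} owned by $s$ are its bundles and the tree edges to its children. Each has weight $c(s)$. A sensor owns at most ten items, so the total weight is at most $10\,opt\le 10n\mu$.

Let $N[W]$ be $W$ together with its neighbors. A set $I$ of items, of weight $w(I)$, \emph{serves} $(Q,W)$ if
\begin{itemize}
\item every target of $Q$ not covered by $W$ lies in a bundle of $I$; and
\item whenever an owner of an item of $I$ is outside $N[W]$, the edge to its parent is in $I$.
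\end{itemize}
Every owner is then joined to $W$ by a path of weight at most $w(I)$. The set of all items serves the first call.

\medskip\noindent{\bf Claim.} If $I$ serves $(Q,W)$ and $\gamma\ge w(I)$, then after a split there are disjoint sets $I_1,I_2\subseteq I$ such that $I_i$ serves $(Q_i,W')$.

\smallskip
All owners lie in $F$. Call a target of $Q$ \emph{open} if $W'$ does not cover it. Discard the bundles with no open target. Discard also the edges whose child is in $N[W']$ or owns no item of $I$. Put each remaining edge on the side of its child, which is defined by Lemma~\ref{lem:cross}$(a)$.

We show that the open targets of a bundle owned by $s$ all lie on one side, and we put the bundle on that side. If $s\notin N[W']$, they lie on the side of $s$ by Lemma~\ref{lem:cross}$(c)$.

Suppose $s\in N[W']$, and let $p,p'$ be open targets of the bundle. They are long, so both are at distance more than $2$ from $s$. They lie in one quadrant, so every point $w$ of the segment $pp'$ has $|ws|\ge\sqrt2$. Both $p$ and $p'$ are strictly closer to $s$ than to any point of $W'\cup\Delta$, and hence so is $w$. Thus $w$ is not on a jump of $Z$. It is not on a path edge either, since it would then be within $1/2$ of $W'$. So $p$ and $p'$ lie on the same side.

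Finally, let $s\notin N[W']$ own an item placed on side $i$. By Lemma~\ref{lem:cross}$(b)$ and $(c)$, $s$ itself lies on side $i$. The edge to its parent is in $I$, was not discarded, and was placed on side $i$. This proves the claim.

\smallskip
Now follow the call tree, halving whenever this is allowed and keeps $\gamma\ge w(I)$, and splitting otherwise. Each split costs $O(w(I)+\mu/n)$, and each leaf costs at most $w(I)$. There are fewer than $n$ splits, on $O(\log n)$ levels. The item sets on one level are disjoint, and so are those at the leaves. The total cost is $O(\log n)\,opt$.
\end{proof}

\subsection{Sensors with Two Different Ranges}

Both algorithms use the fact that a sensor closer to a target is at least as good for it. The next theorem shows what happens without this property.

In the group Steiner tree problem on trees, we are given a rooted tree with edge costs and $g$ groups of vertices. We seek a cheapest subtree that contains the root and meets every group. For fixed $\varepsilon>0$, it has no $\log^{2-\varepsilon}g$-approximation unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$ \cite{HK}. It contains set cover, so it has no quasi-polynomial-time approximation scheme unless NP has quasi-polynomial-time algorithms.

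\begin{theorem}\label{thm:hard}
Suppose the sensing range depends on the sensor and takes only two values. Then group Steiner tree on trees reduces to MinWCSC in polynomial time, preserving the approximation ratio.
\end{theorem}
\begin{proof}
By adding zero-cost edges and pruning useless ones, we may assume that every vertex has at most two children, that groups consist of leaves, and that each leaf is in exactly one group.

Give the $L$ leaves the columns $2,4,\dots,2L$ in depth-first order. Draw a vertex of height $j$ in row $-2j$, in the column of its first leaf. Draw the edge to its first child vertically. Draw the edge to its second child horizontally and then vertically. Extend every leaf of group $i$ vertically up to row $i(2L+2)$.

The drawing has no crossings, and its segments lie in even rows and columns. Put a sensor at each of its integer points. The communication graph is then a subdivision of the tree with extended leaves. For each tree edge, give its cost to one interior sensor. All other sensors have weight zero.

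The tips of the extended leaves have range $2L+1$, and all other sensors have range $1/4$. Put one target at the root, and one at $(0,i(2L+2))$ for each group $i$. The first is covered only by the root. The target of group $i$ is covered exactly by the tips of that group. So minimal connected sensor covers correspond to group Steiner trees of the same cost.
\end{proof}

\section{Conclusion and Discussion}

Connected sensor cover was introduced by Gupta et al.\ \cite{Gupta}, with ratio $O(r\log n)$. Here $r$ is the largest hop distance between two sensors whose sensing disks intersect. Wu et al.\ \cite{Wu} obtained ratio $O(r)$, and a polylogarithmic ratio through group Steiner tree. Huang, Li and Shi \cite{HLS} obtained a constant ratio when $R_s/R_c$ is bounded. See \cite{Book} for more background. Algorithms for general group Steiner tree have recently been improved \cite{GST}, but by \cite{HK} they are not expected to reach the ratio of Theorem~\ref{thm:poly}.

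Approximation schemes are known for several neighboring problems. They include weighted unit disk cover without connectivity \cite{LJ}, MinWCDS in unit disk graphs \cite{UDG} and in graphs of bounded genus \cite{CA}, and planar group Steiner tree when each group lies on a face \cite{BDHM}. In MinWCSC the groups overlap arbitrarily, the communication graph is not planar, and the weights are on the nodes.

Our proofs borrow several ideas. Guessing a separator of small description comes from the schemes of Adamaszek and Wiese \cite{AW} and of Mustafa, Raman and Ray \cite{MRR}. Curves through the Voronoi diagram of an unknown solution were used by Marx and Pilipczuk \cite{MP}. Buying cheap separators for connected domination appears in \cite{CA}. The halve-or-split recursion in Theorem~\ref{thm:poly} follows Friggstad and Mousavi \cite{FM}. The doubling of penalties is the reweighting method used for set cover by Br\"onnimann and Goodrich \cite{BG}.

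Two difficulties are specific to the present problem. First, the paths of an optimal solution have no short description, and replacing them by shortest paths changes the set of enclosed targets. Lemma~\ref{lem:sweep} handles this by a parity argument that is valid for any choice of paths. Second, a cheap path can pass close to heavy sensors that serve both of its sides. Lemma~\ref{lem:good} shows that penalties which keep the paths away from most of this weight can be described by a short sequence of fences.

We have not shown that MinWCSC has a PTAS, or even a constant-factor approximation in polynomial time. The method also does not give $m$-fold coverage for $m\ge2$. Lemma~\ref{lem:cross}$(c)$ supplies only one replacement sensor for a target, however many of its sensors are cut off by the fence.

\end{document}
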